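\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\VH}{\mathcal{VH}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
\large\bfseries Systolic square complexes beyond the $\VH$ condition
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Elsner and Przytycki proved that groups acting geometrically on CAT(0) square $\VH$-complexes are systolic. We show that the $\VH$ condition is needed only along the $4$-cycles of the vertex links, provided that certain hyperplanes are not inverted. If equivariance is not required, no condition is needed: every CAT(0) square complex becomes systolic after its squares are cut along suitable diagonals. We also prove that groups acting geometrically on simply connected $C(4)$--$T(5)$ polygonal complexes are virtually systolic. Finally, we determine exactly which restrictions on the lengths of cycles in the links make the fundamental group of a compact nonpositively curved square complex virtually systolic, and we show that this property is undecidable in general.
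\end{abstract}

\section{Introduction}

This note concerns the question of which nonpositively curved square complexes have systolic fundamental groups. We begin with the terminology. Cycles in graphs are always embedded, and an action is \emph{geometric} if it is proper, cocompact and by combinatorial automorphisms.

\begin{defin}[\cite{JS}]
A simplicial complex is \emph{$6$-large} if it is flag and each of its cycles of length $4$ or $5$ has a \emph{diagonal}, that is, an edge joining two nonconsecutive vertices. It is \emph{systolic} if it is connected and simply connected, and its vertex links are $6$-large. A group is \emph{systolic} if it acts geometrically on a systolic complex.
\end{defin}

\begin{defin}
A \emph{polygonal complex} is a $2$-complex whose faces are embedded polygons with at least three sides, and in which two closed cells are either disjoint or meet in a single cell. The \emph{link} of a vertex $v$ is the graph whose vertices are the ends of edges at $v$ and whose edges are the corners of faces at $v$.
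\end{defin}

CAT(0) square complexes are polygonal complexes. We also use compact square complexes, whose cells need not be embedded. Such a complex is \emph{nonpositively curved} if its links have girth at least $4$, and then its universal cover is CAT(0).

\begin{defin}
A \emph{colouring} of a complex declares each edge \emph{vertical} or \emph{horizontal}. It induces a colouring of the vertices of each link. A colouring of a square complex is \emph{parallel} if opposite sides of every square have the same colour. A \emph{$\VH$-complex} \cite{W} is a square complex with a colouring that alternates around every square.
\end{defin}

Elsner and Przytycki \cite{EP} proved that a group acting geometrically on a CAT(0) $\VH$-complex, preserving the colours, is systolic. They also found a compact nonpositively curved square complex whose fundamental group is not virtually systolic. Osajda and Prytu\l a \cite{OP} later gave $\VH$-complexes a graphical $C(6)$ structure, and Przytycki and Schwer \cite{PS} systolized many buildings. Outside the $\VH$ class, a CAT(0) square complex whose links have girth at least $6$ becomes systolic when its squares are thickened to tetrahedra (see \cite[Section 6]{Os}). Soergel's theorem on Artin groups \cite{So} covers the right-angled ones whose defining graphs have girth at least $5$.

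Our main result contains both the $\VH$ theorem and the girth $6$ case. We say that a group \emph{inverts} a hyperplane if one of its elements exchanges the two halfspaces.

\begin{thm}[see Section \ref{sec:constr}]\label{A}
Let $G$ act geometrically on a CAT(0) square complex $X$. Suppose that $X$ has a $G$-invariant parallel colouring such that
\begin{enumerate}
\item[(1)] the colours alternate along every $4$-cycle in every link, and
\item[(2)] $G$ inverts no hyperplane dual to an edge that occurs in a monochromatic $5$-cycle of a link.
\end{enumerate}
Then $G$ is systolic.
\end{thm}

Condition (2) holds for the fundamental group of any complex with two-sided hyperplanes. If $G$ is hyperbolic, it therefore holds for a finite-index subgroup, by \cite{Ag}. Neither condition can be omitted. For (1) this follows from Theorem~\ref{D} below. For (2), consider the tiling of the hyperbolic plane by squares, five around each vertex. Its symmetry group is the $(2,4,5)$ triangle group, which is not systolic \cite{KSS,Wk}.

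\begin{ex}
Let $\Gamma$ be a finite triangle-free graph with a $2$-colouring of the vertices in which all $4$-cycles alternate and no $5$-cycle is monochromatic. Applying Theorem \ref{A} to the Davis complex shows that the right-angled Coxeter group of $\Gamma$ is systolic. For instance, $\Gamma$ can be $K_{3,3}$ together with a new path of length $3$ joining two vertices on the same side. The links then have girth $4$ and are not bipartite.
\end{ex}

The same method shows that the only difficulty is equivariance.

\begin{thm}[see Section \ref{sec:constr}]\label{B}
Every CAT(0) square complex can be made into a $2$-dimensional systolic complex by adding one diagonal to each square. In particular, every group acting geometrically on a CAT(0) square complex is quasi-isometric to a locally finite $2$-dimensional systolic complex.
\end{thm}

When the links have no $4$-cycles, equivariance can be achieved on a finite-index subgroup, and larger faces may be allowed. This is the polygonal form of the $C(4)$--$T(5)$ small cancellation condition.

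\begin{thm}[see Section \ref{sec:five}]\label{C}
Let $G$ act geometrically on a simply connected polygonal complex $X$ whose faces have at least $4$ sides and whose links have girth at least $5$. Then a finite-index subgroup of $G$ acts geometrically on a systolic triangulation of $X$.
\end{thm}

For example, every hyperbolic right-angled Coxeter group with a $2$-dimensional Davis complex is virtually systolic. The $(2,4,5)$ triangle group shows that passing to a subgroup is necessary in Theorem \ref{C}.

The last two results describe how far theorems of this kind can go. For a set $S\subset\{4,5,6,\dots\}$, an \emph{$S$-complex} is a compact connected nonpositively curved square complex in whose links every cycle without diagonals has its length in $S$.

\begin{thm}[see Section \ref{sec:neg}]\label{D}
The fundamental groups of all $S$-complexes are virtually systolic if and only if $4\notin S$ or all elements of $S$ are even.
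\end{thm}

\begin{thm}[see Section \ref{sec:neg}]\label{E}
No algorithm decides whether the fundamental group of a compact nonpositively curved square complex is virtually systolic.
\end{thm}

Thus no decidable condition on square complexes characterises virtual systolicity. We do not know whether every \emph{hyperbolic} group acting geometrically on a CAT(0) square complex is virtually systolic. The theorems above prove this only under assumptions on the $4$-cycles in the links.

\section{Admissibly coloured complexes are systolic}\label{sec:constr}

We extend the simplexification of \cite{EP} to coloured polygonal complexes. Joining the faces around a vertical edge by a simplex is the idea of that paper, and a similar step appears in \cite{PS}. Here we allow faces with other colour patterns, and keep track of them by means of angles.

\begin{defin}\label{adm}
Let $X$ be a coloured polygonal complex. A face is \emph{horizontal} if all its sides are horizontal. Each corner of a horizontal face has \emph{angle} $\pi/3$. A corner of any other face has angle $\pi/3$, $\pi/2$ or $2\pi/3$, according to whether none, one or both of its two sides are horizontal. The angle of a cycle in a link is the sum of the angles of its corners. The colouring is \emph{admissible} if
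\begin{enumerate}
\item[(A1)] $n+m\geq 6$ for every face with $n$ sides of which $m\geq1$ are vertical, and
\item[(A2)] every cycle in every link has angle at least $2\pi$.
\end{enumerate}
\end{defin}

\begin{constr}\label{constr}
The simplicial complex $X^*$ has a vertex $v^*$ for each vertex $v$ of $X$, a vertex $e^*$ for each vertical edge $e$, and a vertex $F^*$ for each non-horizontal face $F$. For a vertical edge $e$ put
$$C_e=\{e^*\}\cup\{F^*: e \text{ is a side of } F\}.$$
The simplices of $X^*$ are its vertices and the nonempty subsets of the following sets:
\begin{enumerate}
\item[(a)] $\{v^*\}\cup C_e$, where $v$ is an endpoint of a vertical edge $e$;
\item[(b)] $\{v^*,w^*,F^*\}$, where $vw$ is a horizontal side of a non-horizontal face $F$;
\item[(c)] $\{v^*:v\in P\}$, where $P$ is a horizontal edge or a horizontal face.
\end{enumerate}
\end{constr}

\begin{prop}\label{sc}
If $X$ is connected and simply connected, then so is $X^*$.
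\end{prop}

\begin{proof}
Subdivide each vertical edge $e$ at a midpoint $e^*$, and then subdivide each non-horizontal face $F$ as the cone on its boundary with apex $F^*$. Call the result $\hat X$. Its edges, and the triangles in these cones, are simplices of $X^*$. Mapping each horizontal face into its simplex of type (c), we obtain a continuous map $\hat X\to X^*$ that is bijective on vertices.

An edge of $X^*$ that does not come from $\hat X$ joins either two face vertices of some $C_e$ or two vertices of a horizontal face. In both cases it is homotopic, inside a simplex and relative to its endpoints, to an edge-path of $\hat X$. Hence $X^*$ is connected and $\pi_1(\hat X)\to\pi_1(X^*)$ is surjective.
\end{proof}

\begin{rem}\label{equiv}
Colour-preserving automorphisms of $X$ act on $X^*$. If a group acts geometrically on $X$ and preserves the colours, then $X$ and $X^*$ are locally finite, and the action on $X^*$ has finite stabilisers and finitely many orbits of simplices. So this action is also geometric.
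\end{rem}

\begin{thm}\label{main}
If $X$ is a connected and simply connected polygonal complex with an admissible colouring, then $X^*$ is systolic.
\end{thm}

We postpone the proof to the end of the section and first derive Theorems \ref{A} and \ref{B}. For this we cut some of the squares into triangles.

\begin{defin}\label{marking}
A \emph{marking} of a square complex is a parallel colouring together with a choice of direction on some of the edges. A square is \emph{directed} if its four sides have the same colour, all of them are directed, and opposite sides point the same way. Such a square has a source and a sink, which are opposite corners. A corner of a square has \emph{angle}
\begin{itemize}
\item $\pi/2$, if its two sides have different colours;
\item $2\pi/3$, if it is the source or the sink of a directed square;
\item $\pi/3$ otherwise.
\end{itemize}
\end{defin}

Thus a corner of a directed square has angle $\pi/3$ exactly when one of its sides is incoming and the other is outgoing. We will use the following consequence.
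\begin{equation}\label{parity}
\parbox{0.82\textwidth}{A cycle made of corners of directed squares has an even number of corners of angle $\pi/3$.}
\end{equation}
A parity argument of this kind excludes $5$-cycles in the Cayley complexes studied in \cite{So}.

\begin{cor}\label{mark}
Let $X$ be a marked CAT(0) square complex. Suppose that, in every link, each $4$-cycle has angle at least $2\pi$ and each monochromatic $5$-cycle consists of corners of directed squares. Let $X'$ be obtained by cutting every directed square along the diagonal from its source to its sink, and giving that diagonal the colour of the square. Then the colouring of $X'$ is admissible. In particular, any group acting geometrically on $X$ and preserving the marking is systolic.
\end{cor}

\begin{proof}
The complex $X'$ is polygonal. Its non-horizontal faces are squares with alternating colours, squares with four vertical sides, and triangles with three vertical sides. For these $n+m$ equals $6$, $8$ and $6$, so (A1) holds.

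Each link of $X'$ is obtained from a link of $X$ by dividing every corner of angle $2\pi/3$ into two corners. In the sense of Definition \ref{adm} these two have angle $\pi/3$, and all other corners keep the angles of Definition \ref{marking}. It therefore suffices to check (A2) in $X$.

Cycles of length $4$ are covered by the hypothesis, and cycles of length at least $6$ have angle at least $6\cdot\pi/3$. A $5$-cycle with both colours has at least two corners of angle $\pi/2$, so its angle is at least $2\cdot\pi/2+3\cdot\pi/3=2\pi$. By \eqref{parity}, a monochromatic $5$-cycle has a corner of angle $2\pi/3$, so its angle is at least $2\pi/3+4\cdot\pi/3=2\pi$. The last assertion follows from Theorem \ref{main} and Remark~\ref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The hyperplanes mentioned in (2) form a $G$-invariant family, and none of them is inverted. So we can co-orient them $G$-invariantly and direct their dual edges accordingly. Every corner of a monochromatic $5$-cycle then belongs to a directed square. By (1), every $4$-cycle has four corners of angle $\pi/2$. Corollary \ref{mark} applies.
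\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix a vertex $o$. Colour all edges horizontal and direct them away from $o$. Opposite sides of a square cross the same hyperplane, so every square is directed. Since the $1$-skeleton is a median graph, any two edges pointing into the same vertex span a square (see \cite{Ch}).

Suppose that a $4$-cycle in a link has angle less than $2\pi$. By \eqref{parity} all its corners have angle $\pi/3$, so it alternates between incoming and outgoing edges. Its two incoming edges are adjacent in the link. This gives a triangle in the link, which is impossible.

Hence the colouring of $X'$ is admissible by Corollary \ref{mark}. All faces of $X'$ are horizontal triangles, so $X'$ is a simplicial complex whose links have girth at least $6$, and it is systolic. Adding the diagonals changes the distances between vertices by a factor of at most $2$, which gives the second assertion.
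\end{proof}

The proof of Theorem \ref{main} uses the following test.

\begin{lem}\label{blocks}
Let a simplicial complex $L$ be the union of a family of simplices, called \emph{blocks}. Let $I$ be the bipartite graph in which each block is joined to each of its vertices. If $I$ has girth at least $12$, then $L$ is $6$-large.
\end{lem}

\begin{proof}
Since $I$ has no $4$-cycles, each edge of $L$ lies in exactly one block. Take a cycle of length $k\leq5$ in $L$, and replace each of its edges by the path of length $2$ in $I$ through its block. We get a closed walk of length $2k<12$, which must backtrack. It cannot turn back at a block, because the endpoints of an edge are distinct. Hence two consecutive edges of the cycle lie in the same block.

For $k=4,5$ this produces a diagonal. For $k=3$ it shows that each triangle in the $1$-skeleton lies in a block. Triangles with a common edge lie in the same block, so each clique lies in a block. Thus $L$ is flag.
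\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{sc} it remains to examine the vertex links of $X^*$.

The link of $e^*$ is the join of the simplex $C_e\setminus\{e^*\}$, which may be empty, with two nonadjacent vertices. It is flag, and all its cycles of length at least $4$ have diagonals.

Next let $F$ be a face with $n$ sides, of which $m\geq 1$ are vertical. Let $Q$ be its boundary with the vertical sides subdivided. This is a cycle of length $n+m\geq6$. The sets $C_e\setminus\{F^*\}$, for the vertical sides $e$ of $F$, are disjoint, because two faces share at most one edge. Sending each such set to the midpoint of $e$ defines a map from the link of $F^*$ onto $Q$. A set of vertices of the link spans a simplex exactly when its image does, so the link is flag. Two vertices with the same image are adjacent and have the same remaining neighbours, so they cannot both lie on a cycle of length at least $4$ without diagonals. Such a cycle therefore maps isomorphically onto $Q$, and has length at least $6$.

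Finally, the link of $v^*$ is the union of the following blocks:
\begin{itemize}
\item $C_e$, for each vertical edge $e$ at $v$;
\item $\{w^*,F^*\}$, for each horizontal side $vw$ of a non-horizontal face $F$;
\item $B_P=\{u^*:u\in P,\ u\neq v\}$, for each horizontal edge or horizontal face $P$ containing $v$.
\end{itemize}
Let $I$ be the graph of Lemma \ref{blocks}. The vertices $e^*$ and the blocks $B_P$ of horizontal edges are leaves of $I$. So is $u^*$, whenever $u$ is a vertex of a horizontal face $P$ that is not a neighbour of $v$ along $\partial P$. Indeed, no other edge or face contains both $u$ and $v$.

Deleting these leaves does not change the girth, and what remains is a subdivision of the link of $v$ in $X$. In it a vertical edge $e$ is represented by $C_e$, and a horizontal edge $vw$ by $w^*$. The corners are represented by the following paths.
$$
\begin{array}{llc}
\text{face} & \text{path in } I & \text{angle}\\ \hline
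F,\ \text{sides } e,\ e' & C_e,\ F^*,\ C_{e'} & \pi/3\\
F,\ \text{sides } e,\ vw & C_e,\ F^*,\ \{w^*,F^*\},\ w^* & \pi/2\\
F,\ \text{sides } vu,\ vw & u^*,\ \{u^*,F^*\},\ F^*,\ \{w^*,F^*\},\ w^* & 2\pi/3\\
P,\ \text{sides } vu,\ vw & u^*,\ B_P,\ w^* & \pi/3
\end{array}
$$
Here $F$ is non-horizontal, $P$ is horizontal, $e,e'$ are vertical edges and $vu,vw$ are horizontal edges. In each row the length of the path is the angle divided by $\pi/6$. By (A2) the girth of $I$ is at least $12$, so the link is $6$-large by Lemma~\ref{blocks}.
\end{proof}

\section{$C(4)$--$T(5)$ complexes are virtually systolic}\label{sec:five}

Let $G$ and $X$ be as in Theorem \ref{C}. We will label the edges by $0$ and $1$, and triangulate the faces so as to split every corner whose two sides have equal labels. Since $5$ is odd, this will lengthen every $5$-cycle in every link.

Give the faces the metrics of regular hyperbolic polygons with a common side length, chosen so that a square has angles $2\pi/5$. Larger polygons then have larger angles. By the link condition \cite[Chapter II.5]{BH}, $X$ is CAT($-1$), so $G$ is hyperbolic.

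Let $X^\square$ be obtained by dividing each $n$-gon into $n$ squares, joining its centre to the midpoints of its sides. The new links are cycles of length $n\geq4$ and complete bipartite graphs $K_{2,d}$. Hence $X^\square$ is a CAT(0) square complex. We use the following result.

\begin{thm}[{\cite[Theorem 1.1]{Ag}, \cite[Theorem 1.3]{HW}}]\label{agol}
A hyperbolic group acting geometrically on a CAT(0) cube complex is virtually torsion-free, and each of its quasiconvex subgroups is an intersection of finite-index subgroups.
\end{thm}

We may thus assume that $G$ is torsion-free, so that it acts freely on the cells of $X$. Number the sides of each square and each pentagon cyclically as $e_1,e_2,\dots$, in a $G$-invariant way. In each such face call $\{e_1,e_3\}$ and $\{e_2,e_4\}$ the \emph{chosen pairs}. The two sides in a chosen pair are disjoint, and each side of a face belongs to at most one chosen pair of that face.

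\begin{lem}\label{label}
There is a finite-index subgroup $G'<G$ and a $G'$-invariant labelling of the edges of $X$ by $0$ and $1$ such that the two edges of each chosen pair have different labels.
\end{lem}

\begin{proof}
Let $W$ be the graph whose vertices are the edges of $X$ and whose edges are the chosen pairs, and let $T$ be a component of $W$. Form a complex $N$ from one copy of each edge of $X$ lying in $T$ and one copy of a face for each chosen pair lying in $T$, by gluing each face along the two sides of its pair. Then $N$ is homotopy equivalent to $T$, and there is a natural map $N^\square\to X^\square$.

We claim that this map embeds each link as a full subgraph. This is clear at the centres of faces. The faces of $N$ glued along one edge are copies of distinct faces of $X$. So at the midpoint of an edge the map of links is a standard inclusion $K_{2,d'}\subset K_{2,d}$. Since paired sides are disjoint, the link at an original vertex is a star or a single edge. It embeds as a full subgraph because the links of $X$ have girth at least $4$. This proves the claim.

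Thus the map is a local isometry. By \cite[Proposition II.4.14]{BH}, $N$ is simply connected and embeds in $X^\square$ as a convex subcomplex. In particular $T$ is a tree. Its stabiliser $H_T$ acts cocompactly on $N$, so it is quasiconvex. The subgroup $H_T^+$ preserving both classes of the bipartition of $T$ has index at most $2$ in $H_T$, so it is also quasiconvex.

By Theorem \ref{agol} some finite-index subgroup of $G$ meets $H_T$ exactly in $H_T^+$. There are finitely many $G$-orbits of components. Hence there is a finite-index normal subgroup $G'<G$ with $G'\cap H_T\subset H_T^+$ for all $T$. Label one component in each $G'$-orbit by its bipartition, and extend the labelling $G'$-invariantly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take the labelling of Lemma \ref{label}. Call a corner \emph{mixed} if its sides have different labels, and \emph{pure} otherwise. In a square or a pentagon, let $c_i$ be the corner between $e_i$ and the next side. Exactly one of $c_1,c_2$ is mixed, and exactly one of $c_2,c_3$ is mixed. We triangulate the faces as follows, making all choices $G'$-invariantly.

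In a square, pure and mixed corners alternate. We add the diagonal joining the pure corners.

A pentagon has two nonconsecutive mixed corners. Indeed, if $c_2$ is pure, then $c_1$ and $c_3$ are mixed. If $c_2$ is mixed, then $c_1$ and $c_3$ are pure. In that case $e_1$ and $e_4$ have different labels, so one of $c_4,c_5$ is mixed too. We cut off two nonconsecutive mixed corners by two diagonals. These diagonals split each of the other three corners.

A face with $n\geq6$ sides is subdivided as the cone on its boundary. This splits all its corners, and the link of the new vertex is an $n$-cycle.

We obtain a $G'$-invariant simplicial triangulation of $X$. The link of each original vertex is a subdivision of its link in $X$, in which every pure corner has been subdivided. The labels cannot alternate along a $5$-cycle, so every $5$-cycle contains a pure corner. Hence all links now have girth at least $6$, and the triangulation is systolic.
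\end{proof}

\section{Square complexes which are not virtually systolic}\label{sec:neg}

We prove Theorems \ref{D} and \ref{E} with a single family of examples. As in \cite{EP}, the obstruction comes from Klein bottles, and it is made to survive in finite covers by attaching complexes with few finite covers.

Suppose that a group acts geometrically on a systolic complex $Y$. A geodesic line in the $1$-skeleton of $Y$ is \emph{quasi-convex} if all geodesics with endpoints on it stay within a uniformly bounded distance of it. Call an element $g$ \emph{thin} if $g^2$ acts as a nontrivial translation on some quasi-convex geodesic line.

\begin{prop}[{\cite[proof of Theorem 4.1]{EP}}]\label{klein}
If $a,b$ generate a subgroup isomorphic to the Klein bottle group $\langle a,b\mid aba^{-1}b\rangle$, as its standard generators, then exactly one of $a,b$ is thin.
\end{prop}

The argument of \cite{EP} rests on Elsner's results \cite{E1,E2}. The subgroup acts on an equilaterally triangulated flat. One of $a^2,b^2$ translates along an edge direction, where geodesic lines are quasi-convex. The other translates perpendicularly, where they are not. Moreover, two geodesic lines translated by the same element are either both quasi-convex or both not.

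\begin{constr}\label{test}
Fix an odd $k\geq5$. Let $T_k$ be the square complex with one vertex, edges $a_i$ for $i\in\Z/k$, and $k$ squares attached along the words
$$a_i\,a_{i+1}\,a_i^{-1}\,a_{i+1}.$$
Its link is the \emph{doubled $k$-cycle}: the two ends $a_i^\pm$ of $a_i$ are joined to both ends of $a_{i+1}$. So $T_k$ is nonpositively curved. Each square closes up to a Klein bottle whose link is a full subgraph. Hence $a_i,a_{i+1}$ generate a Klein bottle group.

Let $B$ be a compact connected nonpositively curved $\VH$-complex, and let $\gamma$ be a closed horizontal edge-path in $B$ of length $\ell\geq1$ that is cyclically without backtracking. Subdivide each square of $T_k$ into $\ell\times\ell$ squares. For each $i$ take a new copy of $B$, and join $a_i$ to the copy of $\gamma$ by a cylinder consisting of one row of $\ell$ squares. Call the result $Z_k(B,\gamma)$. We colour all edges of $T_k$ horizontal, and the edges crossing the cylinders vertical. This extends the colourings of the copies of $B$ to a parallel colouring.
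\end{constr}

Each passage of a cylinder through a vertex adds one vertical vertex to its link, joined to two distinct nonadjacent horizontal vertices. So $Z_k(B,\gamma)$ is nonpositively curved. The loops $a_i$ and $\gamma$ are local geodesics and have infinite order. Therefore the fundamental group of $Z_k(B,\gamma)$ is the amalgam of $\pi_1(T_k)$ with $k$ copies of $\pi_1(B)$, in which $a_i$ is identified with $\gamma$ in the $i$th copy.

\begin{prop}\label{alt}
Let $Z=Z_k(B,\gamma)$.
\begin{enumerate}
\item[(i)] If $\gamma$ is trivial in every finite quotient of $\pi_1(B)$, then $\pi_1(Z)$ is not virtually systolic.
\item[(ii)] If $\gamma$ has order $2$ in some finite quotient of $\pi_1(B)$, then $\pi_1(Z)$ is virtually systolic.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Each $a_i$ is trivial in every finite quotient of $\pi_1(Z)$, so it lies in every finite-index subgroup. If such a subgroup were systolic, then by Proposition \ref{klein} exactly one of $a_i,a_{i+1}$ would be thin, for every $i\in\Z/k$. This is impossible for odd $k$.

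(ii) Let $Q$ be such a quotient. Map the $i$th copy of $\pi_1(B)$ to the $i$th factor of $Q^k$, and send $a_i$ to the image of the $i$th copy of $\gamma$. These images are commuting involutions, so we get a homomorphism $\pi_1(Z)\to Q^k$. Let $\hat Z$ be the finite cover corresponding to its kernel. Each component of the preimage of $T_k$ is the cover $\hat T$ associated with the homomorphism $\pi_1(T_k)\to(\Z/2)^k$ that sends $a_i$ to the basis vector $\varepsilon_i$.

We direct the edges of $\hat T$, at first before the subdivision. Its vertices are the vectors $g\in(\Z/2)^k$. The lift of $a_i$ starting at $g$ keeps its natural direction if $g_{i-1}=0$, and is reversed otherwise. Consider the square whose boundary word $a_ia_{i+1}a_i^{-1}a_{i+1}$ is read from $g$.
\begin{itemize}
\item Its two lifts of $a_i$ start at $g$ and $g+\varepsilon_{i+1}$. Their natural directions agree, and both or neither are reversed.
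\item Its two lifts of $a_{i+1}$ start at $g+\varepsilon_i$ and $g+\varepsilon_{i+1}$. Their natural directions disagree, and exactly one is reversed.
\end{itemize}
So every square of $\hat T$ is directed. Also, $g_{i-1}$ is constant along each circle covering $a_i$. Hence at each vertex one of $a_i^+,a_i^-$ is incoming and the other is outgoing. Now direct each edge of the subdivision in the same way as the sides parallel to it.

This gives a marking of $\hat Z$ in which all monochromatic squares are directed. To apply Corollary \ref{mark} to the universal cover, we only need to compute the angles of the $4$-cycles. At a vertex over a copy of $B$ all corners have angle $\pi/2$.

At a vertex over $T_k$, we claim that each $4$-cycle has the form $e,f,e',f'$, where $e,e'$ are horizontal, $e$ is incoming and $e'$ is outgoing. At a subdivision vertex the link is $K_{2,2}$ or $K_{2,5}$, and we take for $e,e'$ the two directions of a grid line or of $a_i$, respectively. At an original vertex, a $4$-cycle through a vertical vertex contains its two neighbours $a_i^\pm$. Any other $4$-cycle projects to a closed walk of length $4$ in the $k$-cycle. This walk backtracks, so again some pair $a_i^\pm$ is opposite on the cycle. The claim follows.

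The two corners at $f$ now have angles $\pi/2,\pi/2$ if $f$ is vertical, and $\pi/3,2\pi/3$ in some order if $f$ is horizontal. The same holds at $f'$. So the cycle has angle $2\pi$, and $\pi_1(\hat Z)$ is systolic.
\end{proof}

Burger and Mozes \cite{BM} constructed an infinite simple group acting freely and cocompactly on a product of two locally finite regular trees, preserving the factors. Let $E$ be the quotient. It is a compact nonpositively curved $\VH$-complex with complete bipartite links, and $\pi_1(E)$ has no nontrivial finite quotients. Fix an embedded cycle $\sigma$ in the horizontal $1$-skeleton of $E$.

\begin{proof}[Proof of Theorem \ref{D}]
Let $X$ be an $S$-complex. If $4\notin S$, then its links have girth at least $5$, and Theorem \ref{C} applies to its universal cover.

If all elements of $S$ are even, then the links are bipartite, since a shortest odd cycle has no diagonals. We recall the standard passage to a $\VH$ cover. Choose a proper $2$-colouring of each link. For an edge $e$, put $d(e)=0$ if its two ends get the same colour, and $d(e)=1$ otherwise. Going around a square, the colour changes at each of the four corners, so $d$ is a cocycle modulo $2$. In the associated double cover, exchange the colours in the links on one of the two sheets of vertices. Then both ends of every edge get the same colour, and the cover is a $\VH$-complex. Each of its components has systolic fundamental group by \cite{EP}.

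Conversely, suppose that $S$ contains $4$ and an odd number $k$. By Proposition \ref{alt}(i), the fundamental group of $Z_k(E,\sigma)$ is not virtually systolic. It remains to check that this is an $S$-complex.

Call two nonadjacent vertices of a graph \emph{twins} if they have the same neighbours. A cycle without diagonals that contains a pair of twins has length $4$. In each link of $Z_k(E,\sigma)$, the two neighbours of a vertex added by a cylinder are twins. For the links in the copies of $E$ this uses that $\sigma$ is embedded. So a cycle without diagonals of length greater than $4$ avoids the added vertices, and lies in a complete bipartite graph or in the doubled $k$-cycle. The first case is impossible. In the second case the cycle contains at most one vertex of each pair $a_i^\pm$, so it has length $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
By Slobodskoi's theorem, in the form given in \cite[Theorem 2.1]{BW}, there is a finitely presented group $\Gamma=\langle A\mid R\rangle$ for which no algorithm decides whether a given word is trivial in all finite quotients. We may assume that the relators are nonempty and cyclically reduced.

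Following an idea of Bridson and Wilton \cite{BW}, we build a square complex $B$ with the same finite quotients as $\Gamma*\langle t\rangle$. Start with a wedge of circles indexed by $A\cup\{t\}$, each divided into $|\sigma|$ horizontal edges. For each $r\in R$ take a copy of $E$, and divide its horizontal edges into $|r|$ parts and its squares accordingly. Join the loop $r$ to the subdivided loop $\sigma$ by a cylinder consisting of one row of squares. The result $B$ is a compact nonpositively curved $\VH$-complex. Killing the copies of $\pi_1(E)$ gives a surjection $\pi_1(B)\to\Gamma*\langle t\rangle$, and every homomorphism from $\pi_1(B)$ to a finite group factors through it.

Given a nonempty reduced word $w$ in $A^{\pm1}$, let $\gamma_w$ be the horizontal loop $twt^{-1}w^{-1}$, which is cyclically reduced. The complex $Z_5(B,\gamma_w)$ is computable from $w$.

If $w$ is trivial in all finite quotients of $\Gamma$, then $\gamma_w$ is trivial in all finite quotients of $\pi_1(B)$. Otherwise, choose a homomorphism $\varphi\colon\Gamma\to Q$ to a finite group with $\varphi(w)\neq1$. Extend it to a homomorphism $\Gamma*\langle t\rangle\to(\Z/2)^Q\rtimes Q$ by sending $t$ to the basis vector $\delta_1$. The image of $\gamma_w$ is $\delta_1+\delta_{\varphi(w)}$, which has order $2$.

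By Proposition \ref{alt}, the fundamental group of $Z_5(B,\gamma_w)$ is virtually systolic if and only if $w$ is nontrivial in some finite quotient of $\Gamma$. No algorithm decides the latter.
\end{proof}

\begin{thebibliography}{KSS}

\bibitem[Ag]{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BW]{BW} M. Bridson and H. Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. 202 (2015), 839--874.

\bibitem[BM]{BM} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES 92 (2000), 151--194.

\bibitem[Ch]{Ch} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000), 125--179.

\bibitem[E1]{E1} T. Elsner, \emph{Flats and the flat torus theorem in systolic spaces}, Geom. Topol. 13 (2009), 661--698.

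\bibitem[E2]{E2} T. Elsner, \emph{Isometries of systolic spaces}, Fund. Math. 204 (2009), 39--55.

\bibitem[EP]{EP} T. Elsner and P. Przytycki, \emph{Square complexes and simplicial nonpositive curvature}, Proc. Amer. Math. Soc. 141 (2013), 2997--3004. Theorem 4.1 is Theorem 3.1 in the 2011 preprint, arXiv:1107.4182.

\bibitem[HW]{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[JS]{JS} T. Januszkiewicz and J. \'Swi\c{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. IH\'ES 104 (2006), 1--85.

\bibitem[KSS]{KSS} A. Karrer, P. Schwer and K. Struyve, \emph{The triangle groups $(2,4,5)$ and $(2,5,5)$ are not systolic}, arXiv:1812.08567.

\bibitem[Os]{Os} D. Osajda, \emph{A combinatorial non-positive curvature I: weak systolicity}, arXiv:1305.4661.

\bibitem[OP]{OP} D. Osajda and T. Prytu\l a, \emph{Classifying spaces for families of subgroups for systolic groups}, Groups Geom. Dyn. 12 (2018), 1005--1060.

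\bibitem[PS]{PS} P. Przytycki and P. Schwer, \emph{Systolizing buildings}, arXiv:1310.5525.

\bibitem[So]{So} M. Soergel, \emph{Systolic complexes and group presentations}, Groups Geom. Dyn. 17 (2023), 899--921.

\bibitem[Wk]{Wk} A. Wilks, \emph{The $(2,4,5)$ triangle Coxeter group is not systolic}, arXiv:1706.08019.

\bibitem[W]{W} D. Wise, \emph{Non-positively curved squared complexes, aperiodic tilings, and non-residually finite groups}, Ph.D. thesis, Princeton University, 1996.

\end{thebibliography}

\end{document}
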